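\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pee}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Cohomological Crepant Resolution Conjecture]
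{A short proof of the Cohomological Crepant Resolution Conjecture
for the Hilbert-Chow morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruan's Cohomological Crepant Resolution Conjecture for the
Hilbert-Chow morphisms of any smooth projective surface. This theorem is due to Li and Qin
for simply connected surfaces, and to Nesterov in general. Our main step is a d\'evissage:
if a coherent sheaf on a power of a surface is compatible with \'etale maps, then its Chern
character is a universal combination of diagonals and Chern classes. By Riemann-Roch, the
extremal Gromov-Witten invariants of the Hilbert schemes have the same form. Linear algebra
then reduces the conjecture to the surfaces $\Pee^2$ and $\Pee^1 \times \Pee^1$, for which
it was proved by Cheong.
\end{abstract}

\maketitle

\section{\bf Introduction}

The Chen-Ruan cohomology \cite{ChR} of an orbifold has the same Betti numbers as the
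cohomology of a crepant resolution, but in general the two rings differ. Ruan's
Cohomological Crepant Resolution Conjecture \cite{Ruan} says that they become isomorphic once
the cup product of the resolution is corrected by the Gromov-Witten invariants of the
contracted rational curves.

This paper concerns the Hilbert-Chow morphism $\rho_n: \Xn \to X^{(n)}$ from the Hilbert
scheme of $n$ points on a surface $X$ to the symmetric product. The corrected ring
$H^*_{\rho_n}(\Xn)$ is obtained by evaluating certain power series in $q$ at $q=-1$
(see Sect.~\ref{sect_Ruan}).

\begin{theorem} \label{Thm1}
Let $X$ be any smooth projective complex surface. The power series defining
$H^*_{\rho_n}(\Xn)$ are rational functions with no pole at $q=-1$, and there is an
isomorphism of graded rings $\Psi: H^*_{\CR}(X^{(n)}) \to H^*_{\rho_n}(\Xn)$ which preserves
the pairings.
\end{theorem}

The case of trivial canonical class was settled in \cite{LS, FG, Uri}. Cheong \cite{Che}
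deduced the toric case by localization from the case of the affine plane \cite{OP, BG}.
Li and Qin \cite{LQ} proved the theorem for simply connected surfaces by reducing it to the
toric case. Their reduction combines vertex operators, co-section localization, and
pseudo-cycles on the non-separated spaces of \cite{LiJ}. Nesterov \cite{Nes} proved it for
all projective surfaces, together with an extension to all genera. He uses moduli spaces
which interpolate between the Fulton-MacPherson compactification and each of $\Xn$ and
$[X^n/\fS_n]$, and proves wall-crossing formulas for both by means of master spaces.

Like \cite{LQ}, we start from Cheong's theorem. What is new is the passage to an arbitrary
surface. It needs no interpolating moduli spaces and no decomposition of the virtual cycle,
and no invariant is computed along the way.

To describe it, let $\cR_N$ be the finite dimensional $\C$-vector space with the following
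basis. A basis element is a partition $I = \{I_1, \ldots, I_l\}$ of the set
$\{1, \ldots, N\}$ in which each block $I_j$ carries a label
$\epsilon_j \in \{1, K, K^2, e\}$. For a projective surface $X$, define a linear map
$\cR_N \to H^*(X^N)$, $R \mapsto R(X)$, by sending this basis element to
$$
\Delta_{I*}\big(\epsilon_1(X) \otimes \cdots \otimes \epsilon_l(X)\big).
$$
Here $\Delta_I: X^l \to X^N$ is the diagonal embedding given by $I$, and $\epsilon_j(X)$ is
$1$, $K_X$, $K_X^2$ or the Euler class $e_X$. Following Voisin \cite{Voi}, a rule which gives
a class in $H^*(X^N)$ for every projective surface $X$ is called {\it standard} if it has the
form $X \mapsto R(X)$ for a single $R \in \cR_N$.

The proof has two ingredients. The first is a result on {\it natural sheaves}, that is,
coherent sheaves on $X^N$ which are defined for all surfaces and are compatible with \'etale
maps in families (Definition~\ref{def_natural}).

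\begin{theorem} \label{Thm2}
The Chern character of a natural sheaf is standard.
\end{theorem}

The reason is that, away from the diagonals, a natural sheaf of positive rank contains a
tensor bundle. This allows an induction on $N$ and on the rank. The second ingredient is
that the cone which defines the virtual cycle is itself compatible with \'etale maps.
Together with Riemann-Roch, this gives the following, where $\fa_\la(\alpha)$ denotes the
Nakajima class recalled in Sect.~\ref{sect_Hilbert}.

\begin{theorem} \label{Thm3}
Let $d \ge 0$, let $\la^1, \la^2, \la^3$ be partitions of $n$, and let
$N = \sum_i \ell(\la^i)$. There exists $R_d \in \cR_N$ such that
$$
\big\langle \fa_{\la^1}(\alpha_1), \fa_{\la^2}(\alpha_2), \fa_{\la^3}(\alpha_3)
\big\rangle_d = \int_{X^N} R_d(X) \cdot (\alpha_1 \otimes \alpha_2 \otimes \alpha_3)
$$
for every projective surface $X$, connected or not, and all
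$\alpha_i \in H^*(X^{\ell(\la^i)})$.
\end{theorem}

The Chen-Ruan product has the same form, and an element of $\cR_N$ is determined by its
value on a disjoint union of copies of $\Pee^2$ and $\Pee^1 \times \Pee^1$.
Theorem~\ref{Thm1} follows.

Several ideas are borrowed. Universality is used to pass from toric surfaces to all surfaces
in \cite{EGL}, and for the present problem in \cite{LQ}, whose Theorems~1.2 and 1.3 give
finer information than Theorem~\ref{Thm3} for simply connected $X$. The comparison of the
two products by means of cycles on powers of $X$ appears in \cite{FT} for K3 surfaces.
Voisin \cite{Voi} conjectured that every universally defined Chow class on powers is
standard. Theorem~\ref{Thm2} is an analogue with a stronger hypothesis; her conjecture is
neither used nor proved here. For $N=1$, natural sheaves are the coherent case of the
universal $\cO$-modules of \cite{BD, Cl1}, and a related notion for several points is
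studied in \cite{Cl2}. Lemma~\ref{lma_tensor} is a form of the classical description of
natural vector bundles by jet groups \cite{Ter}. Independence statements like
Lemma~\ref{lma_indep} occur in \cite{BN, Voi}.

Sects.~\ref{sect_Hilbert} and \ref{sect_CR} recall the two cohomology groups.
Sect.~\ref{sect_Ruan} states the conjecture precisely and treats disjoint unions of toric
surfaces. Theorems~\ref{Thm2} and \ref{Thm3} are proved in Sect.~\ref{sect_Univ}, and
Theorem~\ref{Thm1} in Sect.~\ref{sect_Proof}.

\medskip\noindent
{\bf Conventions}: We work over $\C$, and points are closed points. A surface is smooth and
quasi-projective, but need not be connected. Cohomology has coefficients in $\C$, and Chow
groups have coefficients in $\Q$. We use the intersection theory of \cite{Ful}, extended to
Deligne-Mumford stacks in \cite{Vis}.

\section{\bf Hilbert schemes and Nakajima classes} \label{sect_Hilbert}

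Let $X$ be a projective surface. For a partition $\la = (\la_1, \ldots, \la_\ell)$ of $n$
with length $\ell = \ell(\la)$, map $X^\ell$ to $X^{(n)}$ by
$(x_i) \mapsto \sum_i \la_i x_i$, and put
\begin{equation} \label{Zla}
Z_\la = \big(X^\ell \times_{X^{(n)}} \Xn\big)_{\rm red} \subset X^\ell \times \Xn.
\end{equation}
This scheme has pure dimension $n+\ell$ \cite{dCM}. As a correspondence it defines a map
$$
\fa_\la: H^*(X^\ell) \to H^{*+2(n-\ell)}(\Xn).
$$
In terms of Heisenberg operators, $\fa_\la(\gamma_1 \otimes \cdots \otimes \gamma_\ell) =
\fa_{-\la_1}(\gamma_1) \cdots \fa_{-\la_\ell}(\gamma_\ell)|0\rangle$. The map $\fa_\la$ is
invariant under the group $\Aut(\la)$ which permutes the factors of $X^\ell$ belonging to
equal parts. By \cite{Gro, Nak} (see also \cite{dCM}), these maps give an isomorphism
\begin{equation} \label{NakIso}
\bigoplus_{\la \vdash n} H^*(X^{\ell(\la)})^{\Aut(\la)} \ \cong \ H^*(\Xn).
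\end{equation}

Let $\cO^{[n]}$ be the tautological bundle on $\Xn$, with fiber $H^0(\cO_\xi)$ at $\xi$. Its
determinant is $\rho_n$-ample. The {\it degree} of a curve contracted by $\rho_n$ will mean
its degree with respect to $\det \cO^{[n]}$. For connected $X$ and $n \ge 2$, a contracted
curve of degree $d$ has class $d\beta_n$, where $\beta_n$ is the class of a general fiber of
the exceptional divisor.

\section{\bf The Chen-Ruan ring of $X^{(n)}$} \label{sect_CR}

We use the description in \cite[Sects.~1 and 2]{FG}. As a vector space,
$$
H^*_{\CR}(X^{(n)}) = \Big( \bigoplus_{g \in \fS_n} H^*\big((X^n)^g\big) \Big)^{\fS_n},
$$
where the summand of a permutation with $\ell$ cycles is shifted in degree by $2(n-\ell)$.
Write $u_g$ for the components of a class $u$. The pairing and the product are determined by
the trilinear form
\begin{equation} \label{CRform}
\langle u, v, w \rangle_{\CR} = \frac{1}{n!} \sum_{g_1g_2g_3 = 1} \int_{(X^n)^{\Gamma}}
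u_{g_1} \cdot v_{g_2} \cdot w_{g_3} \cdot c(g_1, g_2),
\end{equation}
where $\Gamma$ is the group generated by $g_1$ and $g_2$. The class $c(g_1,g_2)$ is the top
Chern class of $(T_{X^n} \otimes H^1(\cO_\Sigma))^\Gamma$, and $\Sigma$ is the Galois
$\Gamma$-cover of $\Pee^1$ with monodromies $g_1, g_2, g_3$ at three points.

The locus $(X^n)^\Gamma$ is a product of copies of $X$, one for each $\Gamma$-orbit $O$ in
$\{1, \ldots, n\}$. On it $T_{X^n} = \bigoplus_O \pr_O^*T_X \otimes \C^O$. Therefore
\begin{equation} \label{cgh}
c(g_1, g_2) = \bigotimes_O e_X^{m_O}, \qquad
m_O = \dim \big(\C^O \otimes H^1(\cO_\Sigma)\big)^\Gamma.
\end{equation}
The integer $m_O$ is the genus of the cover of $\Pee^1$ defined by the action of
$g_1, g_2, g_3$ on $O$, so it depends only on this action.

For each $\la \vdash n$ fix a permutation $g_\la$ of cycle type $\la$, and identify
$(X^n)^{g_\la}$ with $X^{\ell(\la)}$. For $\alpha \in H^*(X^{\ell(\la)})$ put
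$$
\fp_\la(\alpha) = \sum_{h \in \fS_n} h_*\alpha \ \in H^*_{\CR}(X^{(n)}),
$$
where $h_*\alpha$ lies in the summand of $hg_\la h^{-1}$. The maps $\fp_\la$ are
$\Aut(\la)$-invariant, and they identify the left side of \eqref{NakIso} with
$H^*_{\CR}(X^{(n)})$.

\begin{lemma} \label{lma_CR}
Let $\la^1, \la^2, \la^3$ and $N$ be as in Theorem~\ref{Thm3}. There exists
$R_{\CR} \in \cR_N$ such that, for every projective surface $X$ and all $\alpha_i$,
$$
\big\langle \fp_{\la^1}(\alpha_1), \fp_{\la^2}(\alpha_2), \fp_{\la^3}(\alpha_3)
\big\rangle_{\CR} = \int_{X^N} R_{\CR}(X) \cdot (\alpha_1 \otimes \alpha_2 \otimes \alpha_3).
$$
\end{lemma}
\begin{proof}
By \eqref{CRform}, the left side is a sum over the triples $(h_1,h_2,h_3)$ for which the
elements $g_i = h_i g_{\la^i} h_i^{-1}$ have product $1$. For such a triple,
$\iota = (h_1^{-1}, h_2^{-1}, h_3^{-1}): (X^n)^\Gamma \to X^N$ is a diagonal embedding. The
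corresponding term is the pairing of $\alpha_1 \otimes \alpha_2 \otimes \alpha_3$ with
$\iota_*c(g_1,g_2)/n!$, and this class is standard by \eqref{cgh}.
\end{proof}

\section{\bf Ruan's conjecture and toric surfaces} \label{sect_Ruan}

For $w_1, w_2, w_3 \in H^*(\Xn)$, let $\langle w_1, w_2, w_3 \rangle_d$ be the $3$-pointed
genus-$0$ Gromov-Witten invariant of $\Xn$ for contracted curves of degree $d$. These are
the {\it extremal} invariants. Put
$$
\langle w_1, w_2, w_3 \rangle(q) = \sum_{d \ge 0} \langle w_1, w_2, w_3 \rangle_d \, q^d.
$$
If these series are rational with no pole at $q=-1$, the ring $H^*_{\rho_n}(\Xn)$ is the
space $H^*(\Xn)$ with the product defined by
$\langle w_1 \cdot_{\rho_n} w_2, w_3 \rangle = \langle w_1, w_2, w_3 \rangle(-1)$.

Define a graded linear isomorphism $\Psi: H^*_{\CR}(X^{(n)}) \to H^*(\Xn)$ by
\begin{equation} \label{Psi}
\Psi\big(\sqrt{-1}^{\, n - \ell(\la)} \, \fp_\la(\alpha)\big) = \fa_\la(\alpha).
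\end{equation}

\begin{definition}
A projective surface $X$ has {\it property} (R) if, for all $n$ and all
$u_1, u_2, u_3 \in H^*_{\CR}(X^{(n)})$, the series
$\langle \Psi u_1, \Psi u_2, \Psi u_3 \rangle(q)$ is a rational function which is regular at
$q=-1$ and takes the value $\langle u_1, u_2, u_3 \rangle_{\CR}$ there.
\end{definition}

The choice of $\sqrt{-1}$ does not matter. Changing it multiplies each $u_g$ by the sign of
$g$, and this preserves \eqref{CRform}.

\begin{theorem}[Cheong] \label{thm_Che}
Every smooth projective toric surface has property {\rm (R)}.
\end{theorem}

This is \cite[Theorem~0.2 and Proposition~1.2]{Che} at $q=-1$. The isomorphism there
\cite[Sect.~3]{Che} is \eqref{Psi}, with both bases divided by the same constants. Cheong's
statement is torus-equivariant, and it implies the one above: for homogeneous classes of
total degree $4n$ the ordinary invariants equal the invariants of equivariant lifts, and in
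other degrees the ordinary invariants vanish on both sides. We need only $\Pee^2$ and
$\Pee^1 \times \Pee^1$.

\begin{lemma} \label{lma_union}
A finite disjoint union of smooth projective toric surfaces has property {\rm (R)}.
\end{lemma}
\begin{proof}
It suffices to show that if $X'$ and $X''$ have property (R) and no odd cohomology, then
$X = X' \sqcup X''$ has property (R). We have
$$
\Xn = \coprod_{a+b=n} X'^{[a]} \times X''^{[b]}, \qquad
[X^n/\fS_n] = \coprod_{a+b=n} [X'^a/\fS_a] \times [X''^b/\fS_b].
$$
Let $\alpha$ be a tensor product of classes each supported on $X'$ or on $X''$, and split
$\la$ and $\alpha$ accordingly. The definitions give
$$
\fa_\la(\alpha) = \fa_{\la'}(\alpha') \otimes \fa_{\la''}(\alpha''), \qquad
\fp_\la(\alpha) = \fp_{\la'}(\alpha') \otimes \fp_{\la''}(\alpha'').
$$
For the second equality, note that the permutations which move the support of $\alpha$ into
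$X'^a \times X''^b$ form one coset of $\fS_a \times \fS_b$. So on each piece $\Psi$ is the
tensor product of the maps for $X'$ and $X''$.

Both trilinear forms vanish unless the three classes lie on the same piece. On one piece,
the Chen-Ruan form is the tensor product of the forms of the factors by \eqref{CRform} and
\eqref{cgh}. The same is true for $\langle -,-,- \rangle(q)$ by the product formula
\cite{Beh2}, which says that a $3$-pointed genus-$0$ invariant of a product in class
$(\beta', \beta'')$ is the product of the invariants of the factors in classes $\beta'$ and
$\beta''$.
\end{proof}

\section{\bf Universality of the extremal Gromov-Witten invariants} \label{sect_Univ}

\subsection{Natural sheaves and natural stacks}

A {\it family} $X/S$ is a smooth morphism $X \to S$ of relative dimension $2$ between smooth
quasi-projective schemes. A surface is a family over a point. A {\it map}
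$\phi: X/S \to X'/S'$ is a commutative square which is \'etale on every fiber. We call
$\phi$ {\it smooth} if $S \to S'$ is smooth; then the induced morphism of fiber powers
$X^N_S \to X'^N_{S'}$ is smooth.

Let $X^N_\phi \subset X^N_S$ be the set of tuples $(x_1, \ldots, x_N)$ such that
$\phi(x_i) = \phi(x_j)$ only if $x_i = x_j$. Since $X \to X' \times_{S'} S$ is \'etale and
separated, the diagonal $\Delta_{ij} = \{x_i = x_j\}$ is open and closed in the preimage of
the corresponding diagonal of $X'^N_{S'}$. So $X^N_\phi$ is open, and on it each
$\Delta_{ij}$ equals this preimage as a scheme.

\begin{definition} \label{def_natural}
A {\it natural sheaf} $F$ on $X^N$ consists of a coherent sheaf $F_{X/S}$ on $X^N_S$ for
every family, and an isomorphism
$$
\theta_\phi: \phi^*F_{X'/S'} \to F_{X/S} \quad \text{over } X^N_\phi
$$
for every map $\phi$, such that $\theta_{\psi\phi} = \theta_\phi \circ \phi^*\theta_\psi$
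over $X^N_{\psi\phi}$. A morphism of natural sheaves is a collection of homomorphisms
commuting with the $\theta_\phi$.

Similarly, a {\it natural stack} $p: P \to X^N$ consists of proper Deligne-Mumford stacks
$P_{X/S} \to X^N_S$ whose coarse spaces are projective over $X^N_S$, with isomorphisms
$P_{X/S} \cong \phi^*P_{X'/S'}$ over $X^N_\phi$ compatible with composition. Natural sheaves
on $P$ are defined as above.
\end{definition}

We often drop the subscript $X/S$. The inclusion of a fiber into a family is a map. Hence
the isomorphisms $\theta$ attached to an algebraic family of \'etale maps depend
algebraically on the parameter.

A {\it chart} at $x \in X^N_S$ is a map $\psi$ from $U/S$ to the surface $\A^2$, where
$U \subset X$ is open and $x \in U^N_\psi$. Charts are smooth maps. They exist at every $x$,
because the $x_i$ lie in an affine open set, on which we may prescribe the $1$-jets of two
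functions at finitely many points. Thus a natural object is locally a smooth pullback of its
value on $\A^2$.

\begin{lemma} \label{lma_perm}
\begin{enumerate}
\item[{\rm (i)}] Duals of natural sheaves, and kernels, images and cokernels of their
morphisms, are natural. If $p: P \to X^N$ is a natural scheme and $F$ is a natural sheaf on
$P$, then $R^jp_*F$ is natural.

\item[{\rm (ii)}] A collection of closed substacks of a natural stack, or of homomorphisms
between natural sheaves, is natural if it is compatible with smooth maps.
\end{enumerate}
\end{lemma}
\begin{proof}
Each construction in (i) has a base change homomorphism $\theta_\phi$ which is compatible
with composition. By flatness it is an isomorphism when $\phi$ is smooth. Let $\phi$ be
arbitrary, let $x \in X^N_\phi$, and take a chart $\psi$ at $\phi(x)$. Then $\psi\phi$ is a
chart at $x$. Since $\theta_{\psi\phi} = \theta_\phi \circ \phi^*\theta_\psi$, the map
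$\theta_\phi$ is an isomorphism near $x$. In the same way, compatibility with $\psi$ and
$\psi\phi$ in (ii) implies compatibility with $\phi$ near $x$.
\end{proof}

\subsection{Tensor subbundles}

Let $G = \mathrm{GL}_2^N$. A {\it frame} at $x \in X^N_S$ is a tuple of isomorphisms
$T_{X/S, x_i} \to \C^2$. The frames form a principal $G$-bundle, so a representation of $G$
defines a natural vector bundle on $X^N$, which we call a {\it tensor bundle}. Its Chern
character is a fixed polynomial in the classes $\pr_i^*K_X$ and $\pr_i^*e_X$, and is
therefore standard.

Let $A$ be the disjoint union of $N$ copies of $\A^2$, and let $o \in A^N$ be the tuple of
their origins. The group $G$ acts on $A$ and fixes $o$. If $F$ is a natural sheaf, then
$\sigma(g) = \theta_{g^{-1}}$ is an algebraic representation of $G$ on the fiber
$F(o) = F_A \otimes \C(o)$. We call $\dim F(o)$ the {\it rank} of $F$. Let
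$X^{N, \circ}_S \subset X^N_S$ be the complement of all the $\Delta_{ij}$.

\begin{lemma} \label{lma_tensor}
Let $F$ be a natural sheaf of rank $r$. Then $F$ is locally free of rank $r$ on
$X^{N,\circ}_S$. If $r > 0$, there are a nonzero tensor bundle $V$ and injections $V \to F$
over the open sets $X^{N,\circ}_S$ which commute with all $\theta_\phi$.
\end{lemma}
\begin{proof}
Let $x \in X^{N,\circ}_S$ lie over $s \in S$. A {\it coordinate system} $z$ at $x$ consists
of \'etale maps $z_i: U_i \to \A^2$ with $z_i(x_i) = 0$, where $U_i$ is an affine
neighborhood of $x_i$ in the fiber $X_s$. Put $U = \coprod_i U_i$. The maps
$X/S \leftarrow U \to A$ give an isomorphism $\theta_z: F(o) \to F(x)$, which is unchanged
when the $U_i$ are shrunk. So the fibers of $F$ have constant dimension on the reduced
scheme $X^{N,\circ}_S$, which proves the first statement. Note that
\begin{equation} \label{equiv}
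\theta_{gz} = \theta_z \circ \sigma(g)^{-1} \qquad (g \in G).
\end{equation}

Decompose $F(o)$ into weight spaces for the central subgroup of scalars $\C^* \subset G$.
Let $a$ be the least weight and $\Lambda$ its weight space. It is a nonzero representation
of $G$. We claim that $\theta_z|_\Lambda$ depends only on the frame $dz$ at $x$.

Let $z$ and $w$ be coordinate systems on $U$ with the same frame. Let $J \subset \cO(U)$ be
the ideal of the $N$ points $x_i \in U_i$, and consider the deformation to the normal cone
$$
\mathcal U = \Spec \cO(U)[t, t^{-1}J] \longrightarrow \A^1.
$$
This is a family with fiber $U$ for $t \ne 0$ and $\coprod_i T_{x_i}U_i$ for $t=0$. The
points $x_i$ extend to sections which pass through the origins at $t=0$. Both $z/t$ and
$w/t$ are maps $\mathcal U/\A^1 \to A$ taking these sections to $o$, and they agree at
$t = 0$. Hence $g(t) = \theta_{z/t}^{-1} \theta_{w/t}$ is an automorphism of $F(o)$ which is
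regular in $t \in \A^1$, and $g(0) = 1$. By \eqref{equiv},
$g(t) = \sigma(t)^{-1} g(1) \sigma(t)$ for $t \ne 0$. Take $v \in \Lambda$ and write
$g(1)v = \sum_{b \ge a} v_b$ with $v_b$ of weight $b$. Then
$$
g(t)v = \sum_{b \ge a} t^{a-b} v_b.
$$
As this tends to $v$ for $t \to 0$, we have $v_a = v$ and $v_b = 0$ for $b > a$. So
$g(1)v = v$, that is, $\theta_z v = \theta_w v$. This proves the claim.

Let $V$ be the tensor bundle of $\Lambda$. By the claim and \eqref{equiv}, the formula
$[dz, v] \mapsto \theta_z v$ defines an injection $V(x) \to F(x)$ which involves no choice.
It is algebraic in $x$: extend each $z_i$ to a neighborhood of $x_i$ in $X$, and use the
algebraic family of coordinate systems $z - z(y)$ at the tuples $y$ near $x$. It commutes
with $\theta_\phi$, because a coordinate system at $\phi(x)$ pulls back to one at $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm2}}

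We use induction on $N$ and, for fixed $N$, on the rank of $F$. The sheaves and
homomorphisms below are natural by Lemma~\ref{lma_perm}.

Suppose that $F$ has rank $0$. By Lemma~\ref{lma_tensor} it is supported on the union of the
$\Delta_{ij}$; in particular $F=0$ if $N=1$. Let $\mathcal I_{ij}$ be the ideal of
$\Delta_{ij}$. Some power of $\prod_{i<j} \mathcal I_{ij}$ annihilates $F_{\A^2}$, and by
charts the same power annihilates every $F_{X/S}$. Multiplying $F$ by these ideals one at a
time gives a finite natural filtration in which each quotient is annihilated by some
$\mathcal I_{ij}$. Such a quotient is $\delta_*F'$, where $\delta: X^{N-1} \to X^N$ is the
inclusion of $\Delta_{ij}$ and $F'$ is a natural sheaf on $X^{N-1}$. By
Grothendieck-Riemann-Roch,
$$
\ch(\delta_*F') = \delta_*\big(\ch(F') \cdot \pr_i^*\td(X)^{-1}\big).
$$
This is standard by induction on $N$.

Suppose that $F$ has positive rank. The kernel and cokernel of $F \to F^{\vee\vee}$ have
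rank $0$, so we may assume that $F$ is reflexive. The diagonals have codimension $2$ in the
smooth scheme $X^N_S$. Hence the map $V \to F$ of Lemma~\ref{lma_tensor} extends uniquely to
$X^N_S$. The extension is injective and commutes with the $\theta_\phi$, since this holds on
a dense open set and $V$ and $F$ are torsion free. So $F/V$ is a natural sheaf of smaller
rank, and $\ch(F) = \ch(V) + \ch(F/V)$ is standard. \qed

\subsection{Cycles on natural stacks}

Projective bundles and flag bundles of natural vector bundles over a natural stack are again
natural stacks. Their coarse spaces are projective because a power of a relatively ample
line bundle descends to a relatively ample line bundle on the coarse space.

\begin{proposition} \label{prop_cycle}
Let $p: P \to X^N$ be a natural stack such that $P_X$ has pure dimension $k$ for every
surface $X$. If $Q$ is a natural vector bundle of rank $r$ on $P$, then the class
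$p_*(c_r(Q) \cap [P])$ is standard.
\end{proposition}
\begin{proof}
Let $\pi: P' \to P$ be the flag bundle of $Q$, with tautological line bundles
$L_1, \ldots, L_r$. Then $c_r(Q) \cap [P] = \pm \pi_*(\prod_i c_1(L_i)^i \cap [P'])$.
Changing notation, it suffices to treat
\begin{equation} \label{monomial}
p_*\big(c_1(L_1) \cdots c_1(L_r) \cap [P]\big)
\end{equation}
for natural line bundles $L_i$ on $P$.

Next we reduce to schemes. The coarse space $\kappa: P \to \overline P$ commutes with base
change \cite[Lemma~2.3.3]{AV}, so $\overline P$ is natural. Let $m$ be a common multiple of
the orders of the stabilizers of $P_{\A^2}$, and hence, by charts, of every $P_{X/S}$. Then
$L_i^m$ is the pullback of the natural line bundle $\kappa_*L_i^m$. Write the cycle
$\kappa_*[P]$ as $\sum_c c\, [\overline P_c]$, where $\overline P_c$ is the reduced union of
the irreducible components with coefficient $c \in \Q$. This decomposition commutes with
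smooth pullback. So each $\overline P_c$ is natural by Lemma~\ref{lma_perm}~(ii), and only
the finitely many $c$ which occur for $\A^2$ occur at all. By the projection formula, we may
assume in \eqref{monomial} that $P$ is a scheme.

Let $X$ be a projective surface and put $\xi = \prod_i (1 - [L_i^{-1}])$. The Riemann-Roch
theorem for singular schemes \cite[Theorem~18.3]{Ful} gives
$$
\ch(Rp_*\xi) \cdot \td(X^N) = p_*\big(\ch(\xi) \cap \tau(\cO_P)\big),
$$
where $\tau(\cO_P)$ is $[P]$ plus classes of smaller dimension. The right side is
\eqref{monomial} plus classes of dimension less than $k-r$. So \eqref{monomial} is the
component of $\ch(Rp_*\xi)$ in dimension $k-r$. By Lemma~\ref{lma_perm}~(i), $Rp_*\xi$ is a
fixed integral combination of natural sheaves; the combination is finite since a natural
sheaf which vanishes for $\A^2$ is zero. By Theorem~\ref{Thm2}, $\ch(Rp_*\xi)$ is standard,
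and so are its homogeneous components.
\end{proof}

\subsection{Stable maps and \'etale maps}

Fix $n$, $d$ and $\la^1, \la^2, \la^3$, and let $N = \sum_i \ell(\la^i)$. For a family
$X/S$, let $\rho: H \to B$ be the Hilbert-Chow morphism from the relative Hilbert scheme to
the relative symmetric product. The scheme $H$ is smooth over $S$. Let $M$ be the stack of
$3$-pointed genus-$0$ stable maps of degree $d$ to the fibers of $\rho$. It is proper over
$B$ with projective coarse space \cite[Theorem~1.4.1]{AV}. Being contracted by $\rho$ is an
open condition on a stable map, and a family of contracted maps over a base $T$ defines a
morphism $T \to B$. So $M$ is also an open substack of the stack of stable maps to the
fibers of $H \to S$.

Define $Z_\la$ by the relative version of \eqref{Zla}, and put
$$
Z = Z_{\la^1} \times_S Z_{\la^2} \times_S Z_{\la^3} \subset X^N_S \times_S H^3_S, \qquad
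W = M \times_{H^3_S} Z,
$$
where $\ev: M \to H^3_S$ is the evaluation map. For a map $\phi: X/S \to X'/S'$, let
$B_\phi \subset B$ be the open set of cycles on whose support $\phi$ is injective. Let
$H_\phi$ and $M_\phi$ be its preimages. Primes denote the corresponding objects for $X'/S'$.

\begin{lemma} \label{lma_etale}
\begin{enumerate}
\item[{\rm (i)}] Taking images of subschemes under $\phi$ defines \'etale morphisms
$H_\phi \to H' \times_{S'} S$ and $M_\phi \to M' \times_{S'} S$.

\item[{\rm (ii)}] With the induced morphisms, $Z$ and $W$ are natural stacks over $X^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $B$, $H$ and $M$ commute with base change, we may assume $S=S'$. Then $\phi$ is
\'etale. It embeds the universal subscheme over $H_\phi$ into $X' \times_S H_\phi$, because
a proper unramified injective morphism is a closed immersion. This defines $H_\phi \to H'$,
compatibly with $\cO^{[n]}$.

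For $\gamma \in B_\phi$, the map $\phi$ identifies the completion of $X$ along the support
of $\gamma$ with the completion of $X'$ along the support of $\phi(\gamma)$. This completion
determines the fiber $\rho^{-1}(\gamma)$, the complete local ring of $B$ at $\gamma$, and
the complete local rings of $H$ at the points of that fiber. So $B_\phi \to B'$ and
$H_\phi \to H'$ are \'etale, and the \'etale morphism $H_\phi \to H' \times_{B'} B_\phi$ is
bijective. Therefore
\begin{equation} \label{cart}
H_\phi \cong H' \times_{B'} B_\phi, \qquad M_\phi \cong M' \times_{B'} B_\phi.
\end{equation}

(ii) By \eqref{cart}, $X^\ell_S \times_B H$ is natural over $X^\ell$. Reduction commutes
with smooth pullback, so $Z_\la$ is natural by Lemma~\ref{lma_perm}~(ii). Hence so is $Z$.

The stack $W$ is closed in $M \times_B Z$, where $Z$ maps to $B$ through its first factor.
So it is proper over $X^N_S$ with projective coarse space. Over $X^N_\phi$, the morphism
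$W \to W' \times_{S'} S$ is a fiber product of \'etale morphisms. It is therefore \'etale,
and so is $W \to \phi^*W'$. It remains to see that the latter is an equivalence on the
groupoids of $\C$-points over each $x \in X^N_\phi$.

The tuple $x$ defines three cycles $\gamma_1, \gamma_2, \gamma_3 \in B$. Since $\phi$ is
injective on the union of their supports, they are equal if and only if their images are. If
they are not equal, both groupoids are empty. If they are, both consist of the stable maps
of degree $d$ to $\rho^{-1}(\gamma_1) \cong \rho'^{-1}(\phi(\gamma_1))$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm3}}

For a projective surface $X$, the projection formula shows that the invariant in the theorem
is the pairing of $\alpha_1 \otimes \alpha_2 \otimes \alpha_3$ with the push-forward to
$X^N$ of
\begin{equation} \label{class}
\Delta^!\big([M]^{\vir} \times [Z]\big) \in A_*(W),
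\end{equation}
where $\Delta$ is the diagonal of $H^3$. We put this class in the form required by
Proposition~\ref{prop_cycle}.

We first recall the construction of the virtual cycle \cite{Beh1, BF}, for any family $X/S$.
Let $\pi: \mathcal C \to M$ be the universal curve, with markings $s_1, s_2, s_3$ and
universal map $f$. The line bundle
$\mathcal L = \omega_\pi(s_1+s_2+s_3) \otimes f^*(\det \cO^{[n]})^{3}$ is $\pi$-ample.
Choose $m>0$ so that $f^*T_{H/S} \otimes \mathcal L^m$ is globally generated with vanishing
$H^1$ on every fiber of $\pi$. By charts and Lemma~\ref{lma_etale}~(i), an $m$ which works
for $\A^2$ works for all families. Define vector bundles on $\mathcal C$ by
$$
0 \to \mathcal K_0 \to \mathcal K_1 \to f^*T_{H/S} \to 0, \qquad
\mathcal K_1 = \pi^*\pi_*(f^*T_{H/S} \otimes \mathcal L^m) \otimes \mathcal L^{-m}.
$$
They have no sections on the fibers of $\pi$. So the sheaves $E_i = R^1\pi_*\mathcal K_i$
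are vector bundles which commute with base change, and
$R\pi_*f^*T_{H/S} = [E_0 \to E_1]$. Their ranks depend only on $n$, $d$ and $m$, since
$f^*T_{H/S}$ has degree $0$ by crepancy.

Let $\mathfrak M$ be the stack of $3$-pointed prestable curves of genus $0$; it is smooth of
dimension $0$. The obstruction theory embeds the intrinsic normal cone of $M$ over
$\mathfrak M \times S$ into $[E_1/E_0]$. Let $C \subset E_1$ be its preimage. When $S$ is a
point, $C$ has pure dimension $\operatorname{rank} E_0$, and $[M]^{\vir} = 0_{E_1}^![C]$ by
definition.

Let $D$ be the normal cone of $C \times_{H^3_S} Z$ in $C \times_S Z$. This embedding is a
pullback of the diagonal of $H^3_S$ over $S$. Hence $D$ is a closed substack of the vector
bundle
$$
E = E_1|_W \oplus T_{H^3_S/S}|_W
$$
on $W$. Let $P$ be the scheme-theoretic closure of $D$ in the projective completion
$\Pee(E \oplus \cO)$, and let $Q$ be the universal quotient bundle. When $S$ is a point, $P$
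has pure dimension $\operatorname{rank} E_0 + 3n + N$. By the definition of $\Delta^!$ and
the commutativity of Gysin maps, the class \eqref{class} equals
$$
\Delta^! \, 0^!_{E_1}[C \times Z] = 0^!_{E_1} \Delta^![C \times Z] = 0_E^![D].
$$
By \cite[Proposition~3.3]{Ful}, this is the push-forward of $c_{\rm top}(Q) \cap [P]$.

It remains to check that $P$ and $Q$ are natural. The morphisms of Lemma~\ref{lma_etale}
identify the universal curves and the bundles $\mathcal L$ and $f^*T_{H/S}$, compatibly with
composition. So $E$, $\Pee(E \oplus \cO)$ and $Q$ are natural. For $P$ we need only consider
a smooth map $\phi$, by Lemma~\ref{lma_perm}~(ii). The obstruction theory is induced by the
differential of the universal map $f$. As $H_\phi \to H' \times_{S'} S$ is \'etale, the
obstruction theory of $M_\phi$ is the pullback of that of $M'$. Intrinsic normal cones
commute with \'etale morphisms and with flat base change \cite{BF}, so $C$ is the pullback
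of $C'$ over $M_\phi$.

Over $M_\phi \times_S X^N_\phi$, the morphism $C \times_S Z \to C' \times_{S'} Z'$ is
therefore smooth. Moreover $C \times_{H^3_S} Z$ is open and closed in the preimage of
$C' \times_{H'^3_{S'}} Z'$, again because $H_\phi \to H' \times_{S'} S$ is \'etale and
separated. Normal cones and closures commute with flat pullback. So $D$ and $P$ are the
pullbacks of $D'$ and $P'$ over $X^N_\phi$. Proposition~\ref{prop_cycle} now gives the
theorem. \qed

\section{\bf Proof of Theorem~\ref{Thm1}} \label{sect_Proof}

\begin{lemma} \label{lma_indep}
Let $Y = Y_1 \sqcup \cdots \sqcup Y_N$, where each $Y_j$ is a copy of
$\Pee^2 \sqcup (\Pee^1 \times \Pee^1)$. Then the map $\cR_N \to H^*(Y^N)$, $R \mapsto R(Y)$,
is injective.
\end{lemma}
\begin{proof}
The classes $1, K, K^2, e$ are linearly independent in $H^*(Y_j)$, because $(K^2, e)$ takes
the values $(9,3)$ and $(8,4)$ on the two components. Let $R \ne 0$. Among the partitions
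which occur in $R$, choose $I = \{I_1, \ldots, I_l\}$ with the most blocks. Let
$\Omega \subset Y^N$ be the open and closed set where $y_i \in Y_j$ for all $j$ and all
$i \in I_j$. A diagonal $\Delta_J$ meets $\Omega$ only if $J$ refines $I$. So only the terms
of $R$ with partition $I$ contribute to $R(Y)|_\Omega$.

Project $\Omega$ to $Y_1 \times \cdots \times Y_l$ by keeping one coordinate from each
block. Then $\Delta_I$ is a section of this projection. Hence $R(Y)|_\Omega$ pushes forward
to a nontrivial linear combination of the independent classes
$\epsilon_1(Y_1) \otimes \cdots \otimes \epsilon_l(Y_l)$.
\end{proof}

\medskip\noindent
{\it Proof of Theorem~\ref{Thm1}.}
We first show that $X$ has property (R). Fix partitions $\la^1, \la^2, \la^3$ of $n$ and
classes $\alpha_i \in H^*(X^{\ell(\la^i)})$. Let $N = \sum_i \ell(\la^i)$, and let $Y$ be as
in Lemma~\ref{lma_indep}. By that lemma and Poincar\'e duality, every linear form on $\cR_N$
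is given by pairing $R(Y)$ with a class on $Y^N$. So there are finitely many classes
$\beta_{j,i} \in H^*(Y^{\ell(\la^i)})$ such that
$$
\int_{X^N} R(X) \cdot (\alpha_1 \otimes \alpha_2 \otimes \alpha_3)
= \sum_j \int_{Y^N} R(Y) \cdot (\beta_{j,1} \otimes \beta_{j,2} \otimes \beta_{j,3})
$$
for all $R \in \cR_N$. Apply this to each $R_d$ of Theorem~\ref{Thm3} and to $R_{\CR}$ of
Lemma~\ref{lma_CR}. We obtain
\begin{align*}
\big\langle \fa_{\la^1}(\alpha_1), \fa_{\la^2}(\alpha_2), \fa_{\la^3}(\alpha_3)
\big\rangle(q)
&= \sum_j \big\langle \fa_{\la^1}(\beta_{j,1}), \fa_{\la^2}(\beta_{j,2}),
\fa_{\la^3}(\beta_{j,3}) \big\rangle(q), \\
\big\langle \fp_{\la^1}(\alpha_1), \fp_{\la^2}(\alpha_2), \fp_{\la^3}(\alpha_3)
\big\rangle_{\CR}
&= \sum_j \big\langle \fp_{\la^1}(\beta_{j,1}), \fp_{\la^2}(\beta_{j,2}),
\fp_{\la^3}(\beta_{j,3}) \big\rangle_{\CR},
\end{align*}
where the left sides refer to $X$ and the right sides to $Y$. The surface $Y$ has property
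(R) by Lemma~\ref{lma_union}, and the scalars in \eqref{Psi} depend only on the partitions.
So $X$ has property (R). In particular, the product $\cdot_{\rho_n}$ is defined.

Since $\fp_{(1^n)}(1) = n!$ and $\fa_{(1^n)}(1) = n!$, we have $\Psi(1) = 1$. Invariants of
positive degree with an insertion $1$ vanish, so property (R) with $u_3 = 1$ says that
$\Psi$ preserves the pairings. Therefore
$$
\langle \Psi u_1 \cdot_{\rho_n} \Psi u_2, \Psi u_3 \rangle
= \langle u_1, u_2, u_3 \rangle_{\CR} = \langle \Psi(u_1 u_2), \Psi u_3 \rangle
$$
for all $u_1, u_2, u_3$. The pairing is nondegenerate, so the graded linear isomorphism
$\Psi$ is a ring isomorphism. \qed

\end{document}
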